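\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\phi{\varphi}
\def\RR{{\mathbb R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\title{\sc On the threshold parameter for sublinear singular elliptic problems with convection term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study positive solutions of $-\Delta u+K(x)g(u)+|\nabla u|^a=\la f(x,u)$ in a smooth bounded domain of $\RR^N$, with zero boundary values, where $K>0$, $f$ is sublinear and $g$ is singular at the origin. The existence threshold $\la^*$, known for $a\le2$, is obtained for all $a>0$. We then prove that a classical solution exists at $\la=\la^*$: for every $g$ if $N=2$, under a growth condition alone if $N\le6$, and in the sharp range of dimensions if $g$ is regularly varying. The dimensions $2$ and $6$ are optimal. The main tool is a Harnack inequality for stable solutions, uniform in the nonlinearity. It also gives interior regularity for the MEMS equation in dimensions $N\le6$ without a Crandall--Rabinowitz condition, a question raised by Bruera and Cabr\'e.
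\end{abstract}

\section{Introduction and the main results}

Reaction terms which blow up when the unknown vanishes occur in models of catalysis, thin films and electrostatically actuated membranes (MEMS). If such a term acts as an absorption, a positive steady state can exist only when the source is strong enough. An early study of this competition is due to D\'iaz, Morel and Oswald \cite{dmo}. It leads to a threshold for the strength of the source, and to the question whether the solution is still positive when the threshold is reached.

Let $\Omega\subset\RR^N$, $N\ge2$, be a smooth bounded domain. We look for classical solutions $u\in C^2(\Omega)\cap C(\overline\Omega)$ of
$$\left\{\begin{array}{ll}
-\Delta u+K(x)g(u)+|\nabla u|^a=\la f(x,u)&\mbox{in }\Omega,\\
u>0&\mbox{in }\Omega,\\
u=0&\mbox{on }\partial\Omega,
\end{array}\right.\eqno(1)_\la$$
where $a,\la>0$ and $K\in C^{0,\gamma}(\overline\Omega)$, $0<\gamma<1$, is positive on $\overline\Omega$. Our standing assumptions are:

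\medskip
\noindent$(f)$\quad $f:\overline\Omega\times[0,\infty)\to[0,\infty)$ is locally H\"older continuous, nondecreasing in $s$, positive for $s>0$, and $f(x,s)/s\to0$ uniformly as $s\to\infty$;

\medskip
\noindent$(g)$\quad $g:(0,\infty)\to[0,\infty)$ is locally H\"older continuous and nonincreasing, $g(0^+)=+\infty$ and $\int_0^1g<\infty$.

\medskip
For $0<a\le2$, and under further conditions on $f(x,s)/s$, Ghergu and R\u adulescu \cite{gr} found $\la^*>0$ such that $(1)_\la$ is solvable for $\la>\la^*$ and not for $\la<\la^*$. They also showed that the integrability of $g$ is necessary. Weights depending on the distance to the boundary were treated in \cite{dgr}. Neither result covers $a>2$ or $\la=\la^*$. For $K\equiv1$, $g(s)=s^{-\beta}$ and no convection, D\'avila and Montenegro \cite{dm} proved that the solution at $\la^*$ is positive if
$$N<N(\beta):=2+\frac{4\beta+4\sqrt{\beta^2+\beta}}{1+\beta}.$$
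The function $N(\beta)$ increases from $2$ to $4+2\sqrt2\approx6.83$ on $[0,1]$.

For more general $g$, the closest results concern stable solutions of MEMS equations. Luo, Ye and Zhou \cite{lyz} reached the bound $N(\beta)$, which goes back to \cite{mp}, for convex $g\in C^2$ with $sg'/g\to-\beta$. Figalli and Franceschini \cite{ff} settled the case $N=2$ for convex nonlinearities, and estimated the singular set in higher dimensions under additional structure conditions. Bruera and Cabr\'e \cite{bc} proved regularity for $N\le6$ when $g$ is not integrable and $\liminf gg''/(g')^2>1$. They asked whether this Crandall--Rabinowitz condition can be removed; see also \cite[Section 3.5]{cab}. Peng and Villegas \cite{pv} did so for radial solutions.

The main obstacle in $(1)_\la$ is that $g$ is merely monotone, so that its growth gives no pointwise information on its slope. Moreover, the equation is not variational and in general cannot be linearized.

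We first remove the restriction on $a$.

\begin{theorem}\label{t1}
For every $a>0$ there exists $\la^*\in(0,\infty)$ such that $(1)_\la$ has no solution if $\la<\la^*$, and has a greatest solution $u_\la$ if $\la>\la^*$. This solution is Lipschitz continuous on $\overline\Omega$.
\end{theorem}

Our main result concerns the threshold itself.

\begin{theorem}\label{t2}
There is an absolute constant $\beta_0\in(0,1)$ such that, for every $a>0$, problem $(1)_{\la^*}$ has a classical solution in each of the following cases:

{\rm(i)} $N=2$;

{\rm(ii)} $N\le6$ and $\limsup_{s\to0^+}s^{\beta_0}g(s)=+\infty$;

{\rm(iii)} $N<N(\beta)$ for some $\beta\in(0,1]$ such that $\lim_{s\to0^+}g(ts)/g(s)=t^{-\beta}$ for all $t>0$.
\end{theorem}

In these cases $(1)_\la$ is therefore solvable if and only if $\la\ge\la^*$. Condition (ii) involves the size of $g$ along a single sequence, and nothing else. None of the three bounds on $N$ can be improved, in view of the next result.

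\begin{theorem}\label{t3}
Let $a>0$, $0<\beta<1$, $g(s)=s^{-\beta}$ and $N\ge N(\beta)$. Then there are a ball $\Omega$ and positive H\"older continuous functions $K$ and $f=f(x)$ on $\overline\Omega$ for which $(1)_{\la^*}$ has no classical solution.
\end{theorem}

We do not determine the best value of $\beta_0$. Theorem \ref{t3} with $N=6$ shows that $\beta_0\ge(\sqrt5-1)/2$.

Case (ii) rests on the following estimate. A solution of $\Delta w=\tilde g(w)$ is called \emph{stable} if $\int-\tilde g'(w)\xi^2\le\int|\nabla\xi|^2$ for all $\xi\in C_c^1$.

\begin{theorem}\label{t4}
There are absolute constants $\delta\in(0,1)$ and $C$ with the following property. Let $N\le6$, and let $w\in C^2(B_1)$ be a nonnegative stable solution of $\Delta w=\tilde g(w)$, where $\tilde g\in C^1$ is nonnegative and nonincreasing on the range of $w$. Then
$$\sup_{B_r}w\le C\Big(w(0)+r^{1+\delta}\sup_{B_1}w\Big)\qquad\mbox{for }0<r<1.$$
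\end{theorem}

The point is that the exponent exceeds $1$. This answers the question of \cite{bc} as far as interior regularity is concerned.

\begin{cor}\label{c5}
Let $N\le6$ and let $F\in C^1[0,1)$ be nonnegative and nondecreasing, with $\int_0^1F=+\infty$. There is $\ep>0$, depending only on $F$, such that every stable solution $v\in C^2(B_1)$ of $-\Delta v=F(v)$ with $0\le v<1$ satisfies $v\le1-\ep$ in $B_{1/2}$.
\end{cor}

Section 2 contains the proofs of Theorem \ref{t4} and Corollary \ref{c5}. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections 3, 4 and 5. Standard elliptic estimates \cite{gt} are used freely.

\section{A Harnack inequality for stable solutions}

Testing stability with $x\cdot\nabla w$ is an idea of Cabr\'e, Figalli, Ros-Oton and Serra \cite{cfrs}, and angular derivatives are used by Huang, Zhou and Zou \cite{hzz}. We add a nonlocal correction to each of these test functions. Since $\tilde g'\le0$, the potential term of the correction can be discarded. What remains is a quadratic form in $w$, independent of $\tilde g$, which we diagonalize.

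\medskip
\noindent{\bf Proof of Theorem \ref{t4}.}
{\it Step 1: Reduction.} Adding dummy variables, we assume $N=6$. It suffices to prove that a bounded stable solution with $w(0)=0$ and $w\ge-\sigma|x|$, $\sigma\ge0$, satisfies
\begin{equation}\label{red}
\sup_{B_r}w\le C\big(\sigma r+r^{1+\delta}\|w\|_\infty\big),\qquad 0<r<1.
\end{equation}
Indeed, let $w\ge0$ and $r<1/8$. If $w(0)=0$, we apply (\ref{red}) directly. Otherwise, as in Ekeland's principle, put $\sigma=w(0)/r$ and let $x_0$ minimize $w+\sigma|x|$ on $\overline B_{1/2}$. Then $|x_0|\le r$, $w(x_0)\le w(0)$ and $w-w(x_0)\ge-\sigma|x-x_0|$ in $B_{1/4}(x_0)$. The theorem follows from (\ref{red}), rescaled to this ball.

\smallskip
{\it Step 2: The equation on the cylinder.} Write $x=e^s\theta$ with $(s,\theta)\in\RR\times S^5$, and set
$$y=w/|x|,\qquad W=-|x|^2\tilde g'(w)\ge0,\qquad A=-\partial_s^2-\Delta_S+4 .$$
For $s\le-1$, the function $y$ is bounded together with its first and second derivatives. Let $\langle\cdot,\cdot\rangle$ be the $L^2$ product on the cylinder, and put $\|z\|^2=\langle Az,z\rangle$ and $\|z\|_{-1}^2=\langle A^{-1}z,z\rangle$. Stability with $\xi=|x|^{-2}\phi$ reads
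\begin{equation}\label{stab}
\langle(A-W)\phi,\phi\rangle\ge0\quad\mbox{for all $\phi\in H^1$ vanishing for $s\ge-1$.}
\end{equation}
We have $|x|\Delta w=Dy$, where $D=9+6\partial_s-A$. Differentiating the equation gives $WX_jy=\mathcal H_jy$ for $j=1,2$, where
$$X_1=1+\partial_s,\quad \mathcal H_1=(1-\partial_s)D,\qquad X_2=\nabla_S,\quad \mathcal H_2=-\nabla_SD .$$
Here $\nabla_Sy$ is regarded as a vector of $\RR^6$, on which $A$ acts componentwise. Thus $(W-A)X_jy=\mathcal L_jy$, with $\mathcal L_j=\mathcal H_j-AX_j$. Since $\Delta_S\nabla_S-\nabla_S\Delta_S=3\nabla_S-2\theta\Delta_S$, these operators are of second order:
$$\mathcal L_1=1-3\partial_s-4\partial_s^2+2\Delta_S,\qquad \mathcal L_2=-6(1+\partial_s)\nabla_S-2\theta\Delta_S .$$
Integration over the sphere yields
\begin{equation}\label{first}
\begin{aligned}
\int_{S^5}\mathcal L_1y\,X_1y&=\int_{S^5}(y^2+y_s^2-2|\nabla_Sy|^2)-\partial_s\!\int_{S^5}(y^2+4yy_s+2y_s^2+|\nabla_Sy|^2),\\
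\int_{S^5}\mathcal L_2y\cdot X_2y&=-6\int_{S^5}|\nabla_Sy|^2-3\,\partial_s\!\int_{S^5}|\nabla_Sy|^2 .
\end{aligned}
\end{equation}
Consequently the forms
$$\mathcal E_j(z)=\|\mathcal L_jz\|_{-1}^2+\langle\mathcal L_jz,X_jz\rangle,\qquad \mathcal E=3\mathcal E_1+\mathcal E_2$$
are continuous on $H^1$. For $z\in C_c^\infty$ we also have $\mathcal E_j(z)=\|\mathcal H_jz\|_{-1}^2-\langle\mathcal H_jz,X_jz\rangle$.

\smallskip
{\it Step 3: Coercivity.} Let $\Pi_l$ be the projection onto spherical harmonics of degree $l$. We claim that
\begin{equation}\label{coer}
\|z-\Pi_1z\|^2+\|\partial_s\Pi_1z\|_{L^2}^2\le C\,\mathcal E(z).
\end{equation}
The forms $\mathcal E_j$ are invariant under rotations and under translations in $s$. Hence they are diagonal on the modes $e^{i\tau s}Y$, with $Y$ a spherical harmonic of degree $l$. Put
$$t=\tau^2,\quad m=(l+2)^2,\quad P=t+m,\quad Q=\big(t+(l+1)^2\big)\big(t+(l+3)^2\big).$$
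Then $Q=t^2+2(m+1)t+(m-1)^2$. The symbol of $A$ is $P$, and that of $D$ is $d=9-P+6i\tau$.

Let $p$ be the homogeneous harmonic polynomial extending $Y$. From $\nabla_SY=\nabla p-l\theta p$ and $\int_{S^5}|\nabla p|^2=l(2l+4)\int_{S^5}Y^2$, we see that $\nabla_SY$ is a sum of harmonics of degrees $l-1$ and $l+1$. They carry the fractions $\frac{l+4}{2l+4}$ and $\frac l{2l+4}$ of $\int|\nabla_SY|^2=(m-4)\int Y^2$. The corresponding average of the symbols of $A^{-1}$ is $(P+5)/Q$. The symbols of $\mathcal E_1$ and $\mathcal E_2$ are therefore
$$E_1=\frac{(1+t)|d|^2}P-(1-t)(9-P)-12t,\qquad E_2=(m-4)\Big(\frac{(P+5)|d|^2}Q+9-P\Big).$$
Expanding, we find
\begin{align*}
PE_1&=17t^2+(90-17m)t+(2m-9)(m-9),\\
QE_2&=(m-4)\big[30t^2+(28m+188)t-2(m-9)(m+23)\big],\\
PQ(3E_1+E_2)&=51t^4+(81m+252)t^3+(13m^2+211m+82)t^2+c_1t+c_0,
\end{align*}
where
$$c_1=-13m^3+278m^2-493m-900,\qquad c_0=(m-9)(4m^3-77m^2+244m-27).$$
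For $l=0,1,2$ the pair $(c_1,c_0)$ equals $(744,135)$, $(7704,0)$ and $(9132,3843)$, respectively. For $l\ge3$ we have $m\ge25$. With $n=m-19$,
$$c_1\ge-13m^2n,\qquad c_0\ge m^2(m-9)(4m-77)\ge4m^2n^2 .$$
The last three terms of the polynomial then add up to at least $m^2(13t^2-13nt+4n^2)$, and the form in parentheses is positive definite. As $PQ\le CP^3$, we conclude that $3E_1+E_2\ge cP$ for $l\ne1$ and $3E_1+E_2\ge ct$ for $l=1$. This proves (\ref{coer}).

\smallskip
{\it Step 4: Use of stability.} Let $\eta\in(0,1)$ be small and $T=1+2/\eta$. Choose a smooth function $\vartheta(s)$ with $\vartheta=1$ for $s\le-T$, $\vartheta=0$ for $s\ge-1$ and $|\vartheta'|\le\eta$. Choose a cut-off $\zeta_0(s)$ equal to $1$ for $s\le-T-1$ and to $0$ for $s\ge-T$. For $s_0\le-T-2$, set
$$\zeta=\frac{\zeta_0(s)}{\cosh(\eta(s-s_0))},\qquad z=\zeta y,\qquad R^2=\int(\zeta'^2+\zeta''^2)(y^2+|\nabla y|^2).$$
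In the rest of the proof $C$ does not depend on $\eta$ or $s_0$. Let
$$\ell_j=(W-A)(\zeta X_jy)=\zeta\mathcal L_jy+2\,\partial_s(\zeta'X_jy)-\zeta''X_jy,\qquad \chi_j=\vartheta A^{-1}\ell_j .$$
Since $\vartheta=1$ on the support of $\ell_j$, we have $\langle\ell_j,\chi_j\rangle=\|\ell_j\|_{-1}^2$ and
$$\|\chi_j\|^2=\|\ell_j\|_{-1}^2+\int\vartheta'^2|A^{-1}\ell_j|^2\le(1+\eta^2)\|\ell_j\|_{-1}^2 .$$
Apply (\ref{stab}) to the components of $\zeta X_jy+\chi_j$ and discard $\int W|\chi_j|^2\ge0$. We obtain
\begin{equation}\label{key}
\langle\ell_j,\zeta X_jy\rangle+(1-\eta^2)\|\ell_j\|_{-1}^2\le0 .
\end{equation}
The formula for $\ell_j$ gives $\|\ell_j-\mathcal L_jz\|_{-1}\le CR$, while $\|\mathcal L_jz\|_{-1}\le C\|z\|$. Moreover, by (\ref{first}),
$$\langle\ell_j,\zeta X_jy\rangle=\int\zeta^2\mathcal L_jy\cdot X_jy-\int\zeta'^2|X_jy|^2=\langle\mathcal L_jz,X_jz\rangle+O\big((\|z\|+R)R\big).$$
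Hence (\ref{key}) implies
\begin{equation}\label{up}
\mathcal E(z)\le C\eta^2\|z\|^2+C(\|z\|+R)R .
\end{equation}

{\it Step 5: Conclusion.} Since $y+\sigma\ge0$, on each sphere
$$\|\Pi_1y\|_{L^2(S^5)}\le C\int_{S^5}(y+\sigma)\le C\big(\|\Pi_0y\|_{L^2(S^5)}+\sigma\big).$$
Together with (\ref{coer}), this gives
\begin{equation}\label{low}
\|z\|^2\le C\,\mathcal E(z)+C\sigma^2/\eta .
\end{equation}
For $s\le-T-1$ we have $|\zeta'|+|\zeta''|\le C\eta\zeta$. On $[-T-1,-T]$ we use Caccioppoli's inequality for the subharmonic function $w$. Thus
$$R^2\le C\eta^2(\|z\|^2+R^2)+C_\eta e^{2\eta s_0}\|w\|_\infty^2 .$$
We fix $\eta=\delta$ so small that this inequality, (\ref{up}) and (\ref{low}) yield
$$\int_{|s-s_0|<1}y^2\le C_\delta\big(\sigma^2+e^{2\delta s_0}\|w\|_\infty^2\big).$$
The mean value inequality and the maximum principle give (\ref{red}) for $r=e^{s_0}\le e^{-T-2}$. For larger $r$ it is trivial. \qed

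\medskip
\noindent{\bf Proof of Corollary \ref{c5}.} Put $w=1-v$ and $\tilde g(s)=F(1-s)$. Let $x\in B_{1/2}$, and let $r$ be small with $r^{1+\delta}\ge w(x)$. By Theorem \ref{t4}, $S:=\sup_{B_r(x)}w\le Cr^{1+\delta}$. Since $\Delta w\ge\tilde g(S)$ in $B_r(x)$, we also have $S\ge r^2\tilde g(S)/(2N)$. Hence $\tilde g(s)\le Cs^{-(1-\delta)/(1+\delta)}$ for $Cw(x)\le s\le c$, with absolute constants. As $\tilde g$ is not integrable at $0$, this bounds $w(x)$ from below. \qed

\section{Proof of Theorem \ref{t1}}

By a \emph{sub-solution} we mean a function $v\in C(\overline\Omega)$, positive in $\Omega$ and zero on $\partial\Omega$, such that the inequality ``$\le$'' holds whenever a $C^2$ function touches $v$ from above. Given $L>0$, let $h(t)=\min\{t,L\}^a$, and let $(1)^L_\la$ denote the problem with $h(|\nabla u|)$ in place of $|\nabla u|^a$. Sub-solutions of $(1)_\la$ are sub-solutions of $(1)^L_\la$. We write $G(s)=\int_0^sg$, and we let $e$ solve $-\Delta e=1$ in $\Omega$, $e=0$ on $\partial\Omega$.

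\begin{lem}\label{max}
For each $\Lambda>0$ there exists $L$ such that the following holds. If $\la\le\Lambda$ and $(1)_\la$ has a sub-solution, then it has a solution $u_\la$ with $|\nabla u_\la|\le L$ which lies above every sub-solution of $(1)^L_\la$.
\end{lem}

\noindent{\bf Proof.} Choose $M$ such that $\Lambda f(x,s)<s/\|e\|_\infty$ for $s\ge M\|e\|_\infty$. A sub-solution $v$ of $(1)^L_\la$ satisfies $v\le\la\max_xf(x,\max v)\,e$. Hence $\max v<M\|e\|_\infty$ and
\begin{equation}\label{sup}
v\le(\la/\Lambda)Me .
\end{equation}
Starting from $u_0=Me$, solve
$$-\Delta u_{k+1}+h(|\nabla u_{k+1}|)+u_{k+1}=\la f(x,u_k)-Kg\big(u_k+\tfrac1{k+1}\big)+u_k$$
with zero boundary values. This is possible by Schauder's theorem, since $h$ is bounded and H\"older continuous. The operator on the left obeys the comparison principle, because gradients agree at an interior maximum of a difference. By induction, $v\le u_{k+1}\le u_k$ for every sub-solution $v$. The limit $u$ is thus a classical solution of $(1)^L_\la$ lying above all sub-solutions.

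It remains to choose $L$ so that $|\nabla u|\le L$. We double the variables, following Ishii and Lions \cite{il}. Define $\psi$ by $\psi(0)=0$ and $\psi'=\sqrt{1+2G(\psi)}$, and write $u=\psi(w)$. Then $w\le C_0\,{\rm dist}(x,\partial\Omega)$, $1\le\psi'(w)\le C_1$, and
$$\Delta w=b(w)\big(K-|\nabla w|^2\big)+\frac{h(\psi'(w)|\nabla w|)-\la f}{\psi'(w)},\qquad b=\frac{g(\psi)}{\psi'} .$$
The function $b$ is nonincreasing and $b(w)\le G(w)/w\le C/w$. All these constants are independent of $L$.

Let $\omega(t)=L_0(t-ct^{1+\gamma})$, with $c>0$ such that $L_0/2\le\omega'\le L_0$ on $[0,{\rm diam}\,\Omega]$. Take $L_0\ge2\max\{1,C_0,\|K\|_\infty^{1/2}\}$ and $L=C_1L_0$. Suppose that $w(x)-w(y)-\omega(|x-y|)$ has a positive maximum at $(x,y)$, and put $t=|x-y|$. Both points are interior, $w(x)>w(y)+t$, and $\nabla w(x)=\nabla w(y)=p$ with $|p|=\omega'(t)$. Moving the two points together in directions orthogonal to $x-y$, and oppositely along $x-y$, we get
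$$\Delta w(x)-\Delta w(y)\le4\omega''(t)=-c'L_0t^{\gamma-1}.$$

We now bound the same difference from below. The terms containing $b$ contribute
$$b(w(x))\big(K(x)-K(y)\big)+\big(b(w(y))-b(w(x))\big)\big(|p|^2-K(y)\big)\ge-Ct^{\gamma-1}.$$
Since $\psi'|p|\le L$, the convection terms contribute $|p|^a\big(\psi'(w(x))^{a-1}-\psi'(w(y))^{a-1}\big)$. This is nonnegative if $a\ge1$, and at least $-L_0^a$ if $a<1$. The terms containing $f$ are bounded. For large $L_0$ we reach a contradiction. Hence $|\nabla w|\le L_0$ and $|\nabla u|\le L$, so $u$ solves $(1)_\la$. \qed

\medskip
For large $\la$ we use a sub-solution of the type constructed in \cite{gr}. Let $\psi_0$ be the inverse of $s\mapsto\int_0^s(2G)^{-1/2}$, so that $\psi_0''=g(\psi_0)$. For $M_1\ge1$, the function $v=M_1\psi_0(e)$ satisfies
$$-\Delta v+Kg(v)+|\nabla v|^a\le g(\psi_0(e))\big(\|K\|_\infty-M_1|\nabla e|^2\big)+C(M_1).$$
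By Hopf's lemma we can fix $M_1$ so that the right-hand side is negative near $\partial\Omega$. On the remaining compact set it is at most $\la f(x,v)$ for large $\la$. So $(1)_\la$ is solvable for large $\la$.

If $u$ is a solution with $\la\le1$, then $\max u\le C\la$ by (\ref{sup}). The equation at a maximum point gives $g(\max u)\le C\la$. This is impossible for small $\la$.

Finally, a solution for one value of $\la$ is a sub-solution for all larger values. By Lemma \ref{max}, the theorem holds with $\la^*$ the infimum of the values for which a solution exists, and $u_\la$ is nondecreasing in $\la$. \qed

\section{Proof of Theorem \ref{t2}}

Apply Lemma \ref{max} with $\Lambda=\la^*+1$. As $\la\downarrow\la^*$, the functions $u_\la$ decrease uniformly to a Lipschitz function $u_*\ge0$. If $u_*>0$ in $\Omega$, interior estimates show that it solves $(1)_{\la^*}$. We therefore assume that $0\in\Omega$ and $u_*(0)=0$, and we seek a contradiction.

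For $\la$ close to $\la^*$ we have $\Delta u_\la=Kg(u_\la)+O(1)$. Hence, in a fixed small ball $B_{R_0}$,
\begin{equation}\label{comp}
c\,g(u_\la)\le\Delta u_\la\le Cg(u_\la).
\end{equation}
Set $S(r)=\max_{\overline B_r}u_*$. From (\ref{comp}) and the gradient bound we get, for small $r$,
\begin{equation}\label{nd}
S(r)>0,\qquad c\,r^2g(S(r))\le S(r)\le Lr .
\end{equation}
In particular, $r^2=o(S(r))$. The following property replaces linearized stability.

\begin{lem}\label{loc}
Let $u=u_\la$, let $B\subset\subset\Omega$ be a ball, and let $\nu$ be H\"older continuous. Suppose that $-\Delta\phi=\nu-H$ in $B$ and $\phi=0$ on $\partial B$, where the constant $H$ satisfies $H\ge h(|\nabla u+\nabla\phi|)-h(|\nabla u|)$. If $\nu\le K\big(g(u)-g(u+\phi)\big)$ on $\{\phi>0\}$, then $\phi\le0$.
\end{lem}

\noindent{\bf Proof.} Since $f$ is nondecreasing, $u+\phi^+$, extended by $u$ outside $B$, is a sub-solution of $(1)^L_\la$. Now apply Lemma \ref{max}. \qed

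\medskip
One may always take $H=L^a$. Any $H\ge C\|\nabla\phi\|_\infty^{a_0}$, with $a_0=\min\{a,1\}$, is also admissible.

Next we compare $u_*$ with stable solutions of an autonomous equation. Fix a smooth decreasing function $\tilde g$ near $0$ with $\tilde g(s)/g(s)\to1$ as $s\to0^+$. For instance, interpolate between points where $g$ takes consecutive integer values. In case (iii) we may also require $s\tilde g'(s)/\tilde g(s)\to-\beta$, by the smooth variation theorem \cite[Theorem 1.8.2]{bgt}.

\begin{lem}\label{app}
For small $r$ there are $\kappa>0$ and a positive stable solution $w$ of $\Delta w=\kappa\tilde g(w)$ in $B_r$ such that $u_*\le w\le2S(r)$ and, for each fixed $\rho\in(0,1)$,
$$\inf_{B_{\rho r}}w\le S(\rho r)+o(S(r))\qquad\mbox{as }r\to0 .$$
\end{lem}

\noindent{\bf Proof.} Write $S=S(r)$ and choose $u=u_\la$ with $u-u_*\le r^2$, so that $u\le2S$ in $B_r$. There is $\kappa=K(0)-o(1)$ such that $\Delta u>\kappa\tilde g(u)$ in $B_r$. Minimize the energy of the equation $\Delta w=\kappa\tilde g(w)$ among the functions which equal $u$ on $\partial B_r$ and satisfy $u\le w\le2S$. The two obstacles are a strict sub-solution and a strict super-solution. Hence the minimizer $w$ is a solution lying strictly between them in $B_r$, and so it is stable.

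Let $\nu=K(g(u)-g(w))$ in $B_r$ and $\nu=0$ elsewhere. This function is nonnegative and H\"older continuous. Since $g(w)\le g(u)\le C\Delta u$,
$$-\Delta(w-u)\le\nu+o(1)\,g(w)\le\nu+o(1)\,\Delta u\quad\mbox{in }B_r .$$
Let $\mathcal G_r$ be the Green operator of $B_r$. As $\mathcal G_r(\Delta u)\le2S$, we get
\begin{equation}\label{wu}
w-u\le\mathcal G_r\nu+o(S).
\end{equation}
The Green function of $B_{2r}$ exceeds that of $B_r$ by at least $cr^{2-N}$ on $B_r\times B_r$. Therefore $\phi=\mathcal G_{2r}(\nu-L^a)$ satisfies
$$\phi\ge w-u+c\,r^{2-N}\int\nu-o(S)\quad\mbox{in }B_r .$$
If $\phi>w-u$ in $B_r$, then $\nu\le K(g(u)-g(u+\phi))$ on $\{\phi>0\}$, contrary to Lemma \ref{loc}. Thus $\int\nu=o(S)\,r^{N-2}$. Integrating (\ref{wu}) gives $\int_{B_r}(w-u_*)=o(S)\,r^N$, and the claim follows. \qed

\medskip
\noindent{\it Case} (ii). Let $\rho<1/8$. By Lemma \ref{app} there is $x_r\in B_{\rho^2r}$ with $w(x_r)\le S(\rho^2r)+o(S(r))$. Theorem \ref{t4}, applied in $B_{r/2}(x_r)$, gives
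\begin{equation}\label{rec}
S(\rho r)\le C\big(S(\rho^2r)+\rho^{1+\delta}S(r)\big)\qquad\mbox{for }r\le r_0(\rho),
\end{equation}
with $C$ independent of $\rho$. The numbers $m_k=\sup_{j\ge k}\rho^{-j}S(\rho^jr_0)$ are finite by (\ref{nd}), and (\ref{rec}) implies
$$m_{k+1}\le C\rho\,m_{k+1}+C\rho^\delta m_k .$$
For a small fixed $\rho$ we obtain $m_{k+1}\le\rho^{\delta/2}m_k$, that is,
\begin{equation}\label{dec}
S(r)\le Cr^{1+\delta/2}.
\end{equation}
By (\ref{nd}), $g(Cr^{1+\delta/2})\le C'r^{\delta/2-1}$. Hence $s^{\beta_0}g(s)$ is bounded near $0$ for $\beta_0=(2-\delta)/(2+\delta)$. This contradicts (ii).

\medskip
\noindent{\it Case} (iii). We apply the classical argument of \cite{cr,mp} to $w$. Since $N<N(\beta)$, there is $q>0$ with
$$q^2<\beta(2q+1),\qquad p:=1+\frac{2q}{1+\beta}>\frac N2 .$$
Put $V=\kappa\tilde g(w)/w$. Then $-\kappa\tilde g'(w)=(\beta+o(1))V$ and $\nabla V^{(p-1)/2}=-(q+o(1))V^{(p-1)/2}\nabla w/w$. Let $\zeta=\zeta_0^p$, where $\zeta_0$ is a standard cut-off between $B_{r/2}$ and $B_r$, and set
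$$I=\int V^p\zeta^2,\qquad J=\int V^{p-1}\frac{|\nabla w|^2}{w^2}\zeta^2,\qquad Z=\int V^{p-1}|\nabla\zeta|^2 .$$
Test stability with $V^{(p-1)/2}\zeta$, and test the equation with $V^{p-1}\zeta^2/w$. This gives
$$(\beta-o(1))I\le\big((q+o(1))\sqrt J+\sqrt Z\big)^2,\qquad I\ge(2q+1-o(1))J-2\sqrt{JZ}.$$
Hence $I\le CZ\le Cr^{N/p-2}I^{1-1/p}$, so $\int_{B_{r/2}}V^p\le Cr^{N-2p}$.

Since $\Delta w=Vw$ and $p>N/2$, Harnack's inequality \cite{ser} gives $\sup_{B_{r/4}}w\le C\inf_{B_{r/4}}w$, with $C$ independent of $r$. By Lemma \ref{app}, $S(\rho r)\le CS(\rho^2r)+o(S(r))$ for each $\rho<1/8$. Thus (\ref{rec}) and (\ref{dec}) hold with $\delta$ replaced by $4$. This contradicts $r^2=o(S(r))$.

\medskip
\noindent{\it Case} (i). Here $g$ may blow up arbitrarily slowly, so we have to add contributions from many scales. Let $u=u_\la$; all limits are taken as $\la\downarrow\la^*$.

\smallskip
{\it Step 1: Choice of a centre.} Let $x_1$ maximize $(R_0-|x|)^2g(u(x))$ on $\overline B_{R_0}$, and put $\Gamma=g(u(x_1))$. The maximum tends to infinity, and $g(u)\le4\Gamma$ within distance $(R_0-|x_1|)/2$ of $x_1$. Set $U(x)=u(x_1+\Gamma^{-1/2}x)$ and $\bar g=g/\Gamma$. By (\ref{comp}),
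$$c\,\bar g(U)\le\Delta U\le C,\qquad\bar g(U)\le4\qquad\mbox{in }\overline B_2 .$$
Choose $T,T'$ with $\bar g(T)=1/2$ and $\bar g(T')=1/4$. Then $U(0)<T<T'$ and $T'\to0$.

Let $x_2$ maximize $\sqrt{(T-U)^+}-|x|$ on $\overline B_2$. Then $|x_2|\le\sqrt T$ and $\tau:=\sqrt{T-U(x_2)}>0$. After moving the origin to $x_2$, we have $U\ge T-(\tau+|x|)^2$ in $B_1$. Apply Harnack's inequality and the gradient estimate to $U-T+(\tau+4\rho)^2$ in $B_{4\rho}$. We find
\begin{equation}\label{grad}
|\nabla U|\le C\rho\quad\mbox{in }B_\rho,\qquad\tau/2\le\rho\le1/4 .
\end{equation}

{\it Step 2: Level sets.} Put $t(\rho)=U(0)+\rho^2$ and define $\rho_0$ by $t(\rho_0)=T'$, so that $\tau<\rho_0\to0$. Let $\tau/2\le\rho\le\rho_0$. By (\ref{grad}), $U<t(\rho)$ in $B_{c\rho}$. If $U\le t(\rho)$ on $\partial B_r$, then $U\le T'$ and $\Delta U\ge c$ in $B_r$, whence $r\le C\rho$.

Consequently, for a suitable $C_2\ge1$, every circle $\partial B_r$ with $C_2\rho/2\le r\le C_2\rho$ contains a point where $U>t(\rho)$. Either all these circles meet $\{U=t(\rho)\}$, or one of them lies in $\{U>t(\rho)\}$. In the second case, every ray from the origin meets the level set in $B_{C_2\rho}\setminus B_{c\rho}$. In both cases the level set has length at least $c\rho$ in $B_{C_2\rho}$. By (\ref{grad}) and the coarea formula,
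\begin{equation}\label{coarea}
\int_{B_{C_2\rho}}\Phi(U)\,dx\ge c\int_{t(\tau/2)}^{t(\rho)}\Phi(s)\,ds\qquad\mbox{for continuous }\Phi\ge0 .
\end{equation}

{\it Step 3: Summation over scales.} Let $\mu(\rho)=\bar g(t(\rho))$, and fix $\eta>0$ with $(2+a_0)(1-\eta)>2(1+\eta)$. We claim that
\begin{equation}\label{drop}
\mu(\rho')-\mu(\rho)\le\frac C{\log(1/\rho)}\qquad\mbox{if }\max\{\tau,\rho^{1+\eta}\}\le\rho'<\rho\le\rho_0 .
\end{equation}
Put $\ep=\rho'^2/2$, $R=\rho^{1-\eta}$ and
$$\nu=(\min K)\,\chi\,\big(\bar g(U)-\bar g(U+\ep)\big),$$
where $\chi$ is a cut-off between $B_{C_2\rho}$ and $B_{2C_2\rho}$. By (\ref{coarea}) and the monotonicity of $\bar g$,
$$\int\nu\ge c\int_{t(\rho')-\ep}^{t(\rho)}\big(\bar g(s)-\bar g(s+\ep)\big)ds\ge c\,\ep\big(\mu(\rho')-\mu(\rho)\big).$$
Let $\phi=\mathcal G_R(\nu-R^{a_0})$. As $\nu\le C$, we have $|\nabla\phi|\le CR$. In the present variables, Lemma \ref{loc} allows any $H\ge C\Gamma^{a_0/2-1}\|\nabla\phi\|_\infty^{a_0}$, so $H=R^{a_0}$ is admissible. Since $R^{2+a_0}\le\ep$, the logarithmic Green function gives
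$$\phi\ge c\,\eta\log(1/\rho)\,\ep\big(\mu(\rho')-\mu(\rho)\big)-\ep\quad\mbox{in }B_{2C_2\rho}.$$
If $\phi\ge\ep$ in this ball, then $\nu\le K(\bar g(U)-\bar g(U+\phi))$ on $\{\phi>0\}$, contrary to Lemma \ref{loc}. This proves (\ref{drop}).

Summing (\ref{drop}) along the radii $\max\{\tau,\rho_0^{(1+\eta)^j}\}$, $j\ge0$, we obtain
$$\frac14=\mu(\tau)-\mu(\rho_0)\le\frac C{\log(1/\rho_0)}\to0 .$$
This contradiction finishes the proof of Theorem \ref{t2}. \qed

\section{Proof of Theorem \ref{t3}}

As in the classical examples \cite{bv,mp}, we combine an explicit singular solution with Hardy's potential. Put $\alpha=2/(1+\beta)$, $n=N-2\ge1$ and $r=|x|$. The assumption $N\ge N(\beta)$ is equivalent to $\beta\alpha(\alpha+n)\le n^2/4$. The substitution $u\mapsto\rho^\alpha u(\cdot/\rho)$ turns the equation in $B_1$ with convection term $\ep|\nabla u|^a$, where $\ep=\rho^{2-\alpha+a(\alpha-1)}$, into $(1)_\la$ in $B_\rho$. We may therefore work in $B_1$ with $\ep$ small.

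For small $\mu>0$, let
$$u_0=r^\alpha k(r),\qquad k=1-r^2+\mu(1-r^2)^{2-\beta},$$
$$K=\big((\Delta u_0)^++\mu\big)u_0^\beta,\qquad f=(\Delta u_0)^-+\mu+\ep|\nabla u_0|^a .$$
The function $\Delta u_0$ behaves like a positive multiple of $u_0^{-\beta}$ at $r=0$ and at $r=1$, and $K$, $f$ extend to positive H\"older continuous functions on $\overline B_1$. Moreover, $u_0$ solves the equation with $\la=1$ for $0<r<1$.

Let $\la>1$. For small $t>0$, the function $u_0+t(1-r^2)$ is a sub-solution; note that no $C^2$ function touches it from above at the origin, because $\alpha<2$. Hence $\la^*\le1$. It remains to show that there is no solution for $\la=1$.

Set $\sigma=\min\{2-\alpha,1/4\}$, $\varpi=r^{\sigma-2}(1-r)^{-2}$ and $\phi_0=r^{-n/2}(1-r^\sigma)^{1/2}$. A direct computation gives
$$-\Delta\phi_0\ge\Big(\frac{n^2}{4r^2}+\frac{\sigma^2}4\varpi\Big)\phi_0 .$$
Since $k'\le0$ and $k''\le8\mu(1-r^2)^{-\beta}$, we have
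$$\frac{\Delta u_0}{u_0}\le\frac{\alpha(\alpha+n)}{r^2}+8\mu(1-r^2)^{-1-\beta}.$$
We can thus fix $\mu$ so small that
$$W:=\beta Ku_0^{-1-\beta}\le\frac{n^2}{4r^2}+\frac{\sigma^2}8\varpi$$
and that $u_0'$ has a single zero $r_0$ in $(0,1)$, which is simple. To absorb the convection term, define
$$B(r)=\ep\max\{1,a\}\int_0^r|u_0'|^{a-1},\qquad\phi(r)=-\int_r^1e^B\phi_0' .$$
Then $B\le C\ep r^\sigma$ and, since $\sigma<n/2$, we have $\phi_0\le\phi\le(1+C\ep r^\sigma)\phi_0$. For small $\ep$ it follows that
\begin{equation}\label{super}
-\Delta\phi-B'|\phi'|=-e^B\Delta\phi_0>W\phi\qquad\mbox{in }0<r<1,
\end{equation}
except at $r=r_0$ when $a<1$.

Suppose that $u$ is a solution for $\la=1$. Then $u(0)>0$ and $u\le C(1-r)$. The ratio $(u-u_0)/\phi$ is positive near the origin and tends to zero as $r\to0$ and as $r\to1$. It therefore attains a maximum $t>0$ at a point $x_0$ with $0<|x_0|<1$. If $a<1$, then $|x_0|\ne r_0$, because $\phi\in C^1$ and $\phi''\to-\infty$ at $r_0$.

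At $x_0$ we have $\nabla u=\nabla u_0+t\nabla\phi$. We use the convexity of $s^{-\beta}$ and the inequality $|p+q|^a\ge|p|^a-\max\{1,a\}|p|^{a-1}|q|$ to obtain
$$-t\Delta\phi\le-\Delta(u-u_0)=K(u_0^{-\beta}-u^{-\beta})-\ep\big(|\nabla u|^a-|\nabla u_0|^a\big)\le tW\phi+tB'|\phi'| .$$
This contradicts (\ref{super}). Hence $\la^*=1$, and $(1)_{\la^*}$ has no classical solution. \qed

\end{document}
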